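\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hm}{\mathcal{H}_\mu}
\newcommand{\Ll}{\ell^\infty(\G)}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\id}{\iota}
\newcommand{\ten}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gam}{\Gamma}
\newcommand{\lm}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{An entropy criterion for random walks on discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

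\begin{abstract}
We extend the entropy theory of Avez, Derriennic and Kaimanovich--Vershik to arbitrary states of finite entropy on discrete quantum groups, entropy being measured relative to the Haar weight. The asymptotic entropy of such a state equals the Furstenberg entropy of its Poisson boundary. For a generating state it vanishes exactly when the boundary is trivial, and a stationary action attains it exactly when the action contains the boundary. As an application, we compute the Poisson boundary of every generating state with finite first moment on the dual of a $q$-deformed compact semisimple Lie group. It is the quantum Schubert cell selected by the Weyl chamber of the drift. The previously known case of $q$-traces corresponds to the big cell.
\end{abstract}

\maketitle

\section{Introduction}

The asymptotic entropy $h(\mu)=\lim_nH(\mu^n)/n$ of a probability measure $\mu$ on a countable group was introduced by Avez \cite{Av}. Derriennic \cite{Der} and Kaimanovich--Vershik \cite{KV} proved that, when $H(\mu)<\infty$,
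\begin{equation}\label{classical}
h(\mu)=\sum_g\mu(g)\,S(g\nu,\nu),
\end{equation}
where $\nu$ is the harmonic measure on the Poisson boundary and $S$ is the relative entropy. The right-hand side is the entropy of Furstenberg \cite{Fur}, and it drops strictly on every proper quotient of the boundary. In particular, the boundary is trivial if and only if $h(\mu)=0$. These facts are the main tool for identifying Poisson boundaries of groups \cite{Kai}.

Following Biane's work on duals of compact groups \cite{Bi}, Izumi \cite{I} defined the Poisson boundary of a state on a discrete quantum group. The boundary has been identified for the duals of $SU_q(2)$ \cite{I}, of $SU_q(n)$ \cite{INT}, of all $q$-deformations \cite{To}, and of the free orthogonal quantum groups \cite{VV}; see also \cite{NY}. These identifications concern $q$-traces, for which the walk restricts to a classical Markov chain on the center. The entropy theory of Hiai--Izumi \cite{HI} is likewise a theory of $q$-traces. Crann and Kalantar \cite{CK} observed that the Hiai--Izumi entropy is the restriction of the entropy relative to the Haar weight. They proposed the latter as the basis of a theory for all states, and asked how it behaves under convolution.

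In this paper we answer their question for discrete quantum groups and construct the theory. We show that the entropy gained in a convolution is a sum of relative entropies (Theorem \ref{convolution}), that (\ref{classical}) holds for every state of finite entropy (Theorem \ref{formula}), and that maximal entropy characterizes the Poisson boundary (Theorem \ref{criterion}). We then obtain Poisson integral representations under growth conditions (Theorem \ref{ray}). A related entropy theory for Poisson boundaries of II$_1$ factors was developed by Das--Peterson \cite{DP} and Zhou \cite{Z}. Our arguments use no trace.

In the final section we classify the Poisson boundaries over the dual of a $q$-deformation $K_q$ (Theorem \ref{schubert}). A generating state $\mu$ with finite first moment has a drift $\Lambda_\mu$ in the real span of the weights, and
\begin{equation}\label{drift}
h(\mu)=2\log(1/q)\sum_{\beta>0}\max\{(\beta,\Lambda_\mu),0\},
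\end{equation}
the sum being over the positive roots. The boundary is the type I factor of the Soibelman representation $\pi_w$, where $w$ is the shortest element of the Weyl group making $w\Lambda_\mu$ antidominant. Every $w$ occurs. This parallels the dependence on the drift for random walks on solvable Lie groups \cite{Rau}. To our knowledge it is new already for $SU_q(2)$.

\medskip

We now fix notation, referring to \cite{NT} for quantum groups and to \cite{OP} for relative entropy. States on von Neumann algebras are always normal, and ``ucp'' means unital completely positive. We use freely that $S(\om,\phi)$ decreases under composition with normal ucp maps, and that $S(\om,\phi)\leq\log C$ for states with $\om\leq C\phi$.

Let $\G$ be a discrete quantum group, with algebra $\Ll=\prod_{\alpha\in I}\B(H_\alpha)$, co-multiplication $\Gam$ and co-unit $\eps$. A \emph{representation} $U$ is a normal unital representation of $\Ll$ on a finite-dimensional Hilbert space $H_U$. Tensor products are formed using $\Gam$. We write $x_U$ for the image of $x$, also when $x=(x_\alpha)$ is an unbounded family. There is a canonical positive invertible family $F$ with $F_{U\ten V}=F_U\ten F_V$ and $\tr(F_U)=\tr(F_U^{-1})=:d_U$. We put $L=\log F$, and regard the quantum dimensions $d=(d_\alpha)$ and the ordinary dimensions $n_\alpha=\dim H_\alpha$ as central families. Note that $dF\geq1$ and $\Gam(d)\leq d\ten d$. The \emph{$q$-trace} of $U$ is $\delta_U=d_U^{-1}\tr(F_U\,\cdot)$, and the left Haar weight is
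\[
\vphi=\sum_\alpha d_\alpha^2\,\delta_\alpha,\qquad(\id\ten\vphi)\Gam(x)=\vphi(x)1 .
\]
Every $U$ has a conjugate $\bar U$, with invariant vectors $R\in H_{\bar U}\ten H_U$ and $\bar R\in H_U\ten H_{\bar U}$ such that
\begin{equation}\label{conj}
(1\ten R^*)(\bar R\ten1)=1,\qquad\|R\|^2=d_U,\qquad\bar R^*(a\ten1)\bar R=\tr(F_Ua).
\end{equation}
These standard solutions of the conjugate equations are unique up to unitary equivalence, add under direct sums, and satisfy $\bar R_{U\ten V}=(1\ten\bar R_V\ten1)\bar R_U$.

Write a state on $\Ll$ as $\mu=\tr(D\,\cdot)=\sum_\alpha p_\alpha\mu_\alpha$, with $\mu_\alpha$ a state on $\B(H_\alpha)$. Sums involving $\mu_\alpha$ run over $p_\alpha>0$. The \emph{entropy} of $\mu$ is
\begin{equation}\label{H}
H(\mu):=-S(\mu,\vphi)=H(D,\tr)+\mu(\log dF)=\sum_\alpha p_\alpha\Big(\log\frac{d_\alpha^2}{p_\alpha}-S(\mu_\alpha,\delta_\alpha)\Big)\in[0,\infty],
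\end{equation}
where $H(D,\tr)$ is the von Neumann entropy.

An \emph{action} of $\G$ on a von Neumann algebra $N$ is a normal unital $*$-homomorphism $\theta:N\to\Ll\bar\ten N$ with $(\id\ten\theta)\theta=(\Gam\ten\id)\theta$ and $(\eps\ten\id)\theta=\id$. Its components $\theta_U:N\to\B(H_U)\ten N$ satisfy $\theta_{U\ten V}=(\id\ten\theta_V)\theta_U$. The algebra $\Ll$ always carries the action $\Gam$. For a state $\nu$ on $N$ we set
\[
\mu*\nu=(\mu\ten\nu)\theta,\qquad P_\nu=(\id\ten\nu)\theta:N\to\Ll .
\]
The \emph{Poisson transform} $P_\nu$ is an equivariant normal ucp map, and $\mu\circ P_\nu=\mu*\nu$. We call $\nu$ \emph{stationary} if $\mu*\nu=\nu$. Convolution powers are written $\mu^n$, with $\mu^0=\eps$, and $\mu$ is \emph{generating} if $\sum_n2^{-n}\mu^n$ is faithful.

The fixed points of a normal ucp map form a von Neumann algebra under the Choi--Effros product, with the inherited matrix order and weak* topology. The \emph{Poisson boundary} of $\mu$ is the algebra $\Hm=\{x\in\Ll: P_\mu(x)=x\}$ obtained in this way \cite{I,KNR}. The map $\Gam$ restricts to an action on $\Hm$. On $\Hm$ we have $\mu^n=\eps$ for all $n$, so $\eps$ is a stationary state, and it is faithful when $\mu$ is generating. If $\nu$ is stationary, then $P_\nu$ maps $N$ into $\Hm$.

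\section{Entropy and Convolution}

Fix an action $\theta$ on $N$. Classically, the entropy gained in a convolution is found by comparing $\mu\ten\nu$ with the pull-back of $\mu*\nu$ along $(g,x)\mapsto gx$. Our substitute for the pull-back is composition with the standard left inverse of $\theta_U$ (cf. \cite{LR}),
\[
E_U:\B(H_U)\ten N\to N,\qquad E_U(y)=d_U^{-1}(\bar R^*\ten1)(\id\ten\theta_{\bar U})(y)(\bar R\ten1).
\]

\begin{lem}\label{E}
The maps $E_U$ are normal and ucp, commute with equivariant normal ucp maps, and have the following properties.
\begin{enumerate}
\item $E_U(\theta_U(x)y)=xE_U(y)$ and $E_U(a\ten1)=\delta_U(a)1$.
\item $y\leq d_U^2\,\theta_U(E_U(y))$ for $y\geq0$. In particular $E_U$ is faithful.
\item $E_{U\ten V}=E_U\circ(\id\ten E_V)$, and $d_UE_U(y)=\sum_id_{U_i}E_{U_i}(y_{ii})$ if $U=\bigoplus_iU_i$.
\item If $N=\Ll$, then $\vphi(E_U(y))=(\delta_U\ten\vphi)(y)$ for finitely supported $y$.
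\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the invariance of $\bar R$ and (\ref{conj}), part (3) from the behavior of $\bar R$ under products and sums, and part (4) from the left invariance of $\vphi$. For (2), write $y=z^*z$ and put $\tilde z=(\id\ten\theta_{\bar U\ten U})(z)$. Since $R$ is invariant, $(1\ten R^*)\tilde z=z(1\ten R^*)$. Hence $z=(1\ten R^*)\tilde z(\bar R\ten1)$ by (\ref{conj}), and
\[
y\leq d_U(\bar R^*\ten1)\tilde z^*\tilde z(\bar R\ten1)=d_U^2\,\theta_U(E_U(y)).\qedhere
\]
\end{proof}

For states $\mu$ on $\Ll$ and $\nu$ on $N$ we define
\begin{equation}\label{furst}
h_\mu(N,\nu)=\sum_\alpha p_\alpha\Big(S\big(\mu_\alpha\ten\nu,(\mu*\nu)\circ E_\alpha\big)-S(\mu_\alpha,\delta_\alpha)\Big).
\end{equation}
When $\nu$ is stationary we call this the \emph{Furstenberg entropy}. For a group it is the right-hand side of (\ref{classical}).

Each bracket in (\ref{furst}) is non-negative, as one sees by restricting both states to $\B(H_\alpha)$. By Lemma \ref{E}(2),
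\begin{equation}\label{dom}
\mu_\alpha\ten\nu\leq d_\alpha^2\,(\mu_\alpha*\nu)\circ E_\alpha\leq p_\alpha^{-1}d_\alpha^2\,(\mu*\nu)\circ E_\alpha .
\end{equation}
So each term of (\ref{furst}) is at most the corresponding term of (\ref{H}), and $0\leq h_\mu(N,\nu)\leq H(\mu)$. If $T:N_1\to N$ is an equivariant normal ucp map, then monotonicity under $\id\ten T$ gives
\begin{equation}\label{mono}
h_\mu(N_1,\nu\circ T)\leq h_\mu(N,\nu).
\end{equation}

\begin{thm}\label{convolution}
Let $\mu$ and $\nu$ be states on $\Ll$ of finite entropy. Then
\[
H(\mu*\nu)=H(\nu)+h_\mu(\Ll,\nu).
\]
In particular, $H(\nu)\leq H(\mu*\nu)\leq H(\mu)+H(\nu)$.
\end{thm}

\begin{proof}
Let $D$, $D'$ and $D''$ be the densities of $\mu$, $\nu$ and $\mu*\nu$. Then $\mu*\nu=\vphi(a\,\cdot)$ with $a=(dF)^{-1}D''$. For $y\in\B(H_\alpha\ten H_\beta)$, parts (1) and (4) of Lemma \ref{E} give
\[
d_\alpha^2(\mu*\nu)(E_\alpha(y))=d_\alpha^2(\delta_\alpha\ten\vphi)(\Gam(a)y)=d_\alpha d_\beta\,\tr\big(\Gam(d^{-1}D'')y\big).
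\]
On this block, the logarithm of the density of $d_\alpha^2(\mu*\nu)\circ E_\alpha$ is therefore $\Gam(\log D'')+c$, where
\[
c=\log d\ten1+1\ten\log d-\Gam(\log d)\geq0 .
\]
Put $X=\log dF\geq0$. As $\Gam(F)=F\ten F$, we have $\Gam(X)+c=X\ten1+1\ten X$. Thus $(\mu\ten\nu)(c)$ and $(\mu*\nu)(X)$ are finite, with sum $\mu(X)+\nu(X)$. Subtracting (\ref{H}) from (\ref{furst}),
\begin{align*}
h_\mu(\Ll,\nu)-H(\mu)&=\sum_\alpha S\big(p_\alpha\mu_\alpha\ten\nu,\,d_\alpha^2(\mu*\nu)\circ E_\alpha\big)\\
&=\sum_{\alpha,\beta}\tr\Big((D_\alpha\ten D'_\beta)\big(\log(D_\alpha\ten D'_\beta)-\Gam(\log D'')-c\big)\Big)\\
&=-H(D,\tr)-H(D',\tr)+H(D'',\tr)-(\mu\ten\nu)(c)\\
&=H(\mu*\nu)-H(\mu)-H(\nu).
\end{align*}
The splitting is legitimate because each of the three series has terms of constant sign, and the first and last converge.
\end{proof}

Let $H(\mu)<\infty$. Since $\mu^{n+1}=\mu^n\circ P_\mu$, Theorem \ref{convolution} and (\ref{mono}) show that the increments $H(\mu^{n+1})-H(\mu^n)=h_\mu(\Ll,\mu^n)$ decrease. We define the \emph{asymptotic entropy} by
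\[
h(\mu)=\lim_{n\to\infty}\big(H(\mu^{n+1})-H(\mu^n)\big)=\lim_{n\to\infty}\frac{H(\mu^n)}n .
\]

\section{The Entropy Criterion}

The classical proof of (\ref{classical}) uses the reverse martingale theorem on the path space. In its place we prove a continuity property of relative entropy along Ces\`aro means, starting from Kosaki's variational expression.

\begin{lem}\cite{Ko}, \cite[\S5]{OP}\label{Kosaki}
For states $\om,\phi$ on a von Neumann algebra $A$ and $t>0$, let
\[
k_t(\om,\phi)=\inf\{\om(y^*y)+t^{-1}\phi(xx^*): x,y\in A,\ x+y=1\}.
\]
Then $S(\om,\phi)=\int_0^\infty\big(\frac1{1+t}-k_t(\om,\phi)\big)\frac{dt}t$.
\end{lem}

The truncation in the next proof is of a kind familiar from ultraproducts (cf. \cite{AH}).

\begin{lem}\label{martingale}
Let $P$ be a normal ucp map on a von Neumann algebra $A$, let $A^P$ be its algebra of fixed points, and put $C_n=\frac1n\sum_{k<n}P^k$. If $\om\leq C\phi$ are states on $A$, then
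\[
\limsup_{n\to\infty}S(\om\circ C_n,\phi\circ C_n)\leq S(\om|_{A^P},\phi|_{A^P}).
\]
\end{lem}

\begin{proof}
We first show that the infimum defining $k_t$ can almost be taken over a fixed ball, uniformly in the states. Let $x+y=1$ and $r>0$. Set $e=1_{[0,r^2]}(xx^*)$ and $f=1_{[0,r^2]}(y^*y)$, and define
\[
x'=exf+(1-e),\qquad y'=eyf+e(1-f).
\]
Then $x'+y'=1$ and $\|x'\|,\|y'\|\leq r+1$. We have $exfx^*e\leq xx^*$ and $1-e\leq r^{-2}xx^*$, and likewise $fy^*eyf\leq y^*y$ and $1-f\leq r^{-2}y^*y$. By the triangle inequality, every state $\psi$ satisfies
\[
\psi(x'x'^*)\leq(1+r^{-1})^2\psi(xx^*),\qquad\psi(y'^*y')\leq(1+r^{-1})^2\psi(y^*y).
\]

Fix $t$ and $r$, and put $\om_n=\om\circ C_n$ and $\phi_n=\phi\circ C_n$. By the above there are bounded sequences $x=(x_n)$ and $y=(y_n)$ with $x_n+y_n=1$ and
\[
\om_n(y_n^*y_n)+t^{-1}\phi_n(x_nx_n^*)\leq(1+r^{-1})^2k_t(\om_n,\phi_n)+n^{-1}.
\]
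Let $\mathcal U$ be a free ultrafilter, and let $\Phi(z)$ be the weak* limit of $C_n(z_n)$ along $\mathcal U$, for $z\in\ell^\infty(\mathbb N,A)$. As $P$ is normal and $\|PC_n-C_n\|\leq2/n$, this defines a ucp map $\Phi$ into $A^P$. Now $\Phi(x)+\Phi(y)=1$, so the Schwarz inequality in $A^P$ gives
\[
k_t(\om|_{A^P},\phi|_{A^P})\leq\om(\Phi(y^*y))+t^{-1}\phi(\Phi(xx^*))\leq(1+r^{-1})^2\lim_{\mathcal U}k_t(\om_n,\phi_n).
\]
Since $r$ and $\mathcal U$ are arbitrary, $k_t(\om|_{A^P},\phi|_{A^P})\leq\liminf_nk_t(\om_n,\phi_n)$.

Finally, $\om_n\leq C\phi_n$ implies $k_t(\om_n,\phi_n)\geq k_t(\om_n,\om_n/C)=(1+Ct)^{-1}$. The integrands in Lemma \ref{Kosaki} are thus bounded above by the integrable function $(C-1)(1+t)^{-1}(1+Ct)^{-1}$, and Fatou's lemma applies.
\end{proof}

\begin{thm}\label{formula}
Let $\G$ be a discrete quantum group and $\mu$ a state on $\Ll$ of finite entropy. Then
\[
h(\mu)=h_\mu(\Hm,\eps),
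\]
and $h_\mu(N,\nu)\leq h(\mu)$ for every action on a von Neumann algebra $N$ with a stationary state $\nu$.
\end{thm}

\begin{proof}
If $\nu$ is stationary then $\nu=\mu^n\circ P_\nu$. So $h_\mu(N,\nu)\leq h_\mu(\Ll,\mu^n)$ by (\ref{mono}), and the right-hand side tends to $h(\mu)$. It remains to show that $h(\mu)\leq h_\mu(\Hm,\eps)$.

Let $\nu_n=\frac1n\sum_{k<n}\mu^k$ and $\tau_n=\frac1{n-1}\sum_{k=1}^{n-1}\mu^k$, so that
\[
\nu_n=\tfrac1n\eps+\tfrac{n-1}n\tau_n,\qquad\mu*\nu_n=\tfrac1n\mu^n+\tfrac{n-1}n\tau_n .
\]
By (\ref{H}) and the corresponding properties of the von Neumann entropy, the entropy of a mixture is at least the average entropy, and exceeds it by at most the Shannon entropy of the weights. As $H(\eps)=0$, Theorem \ref{convolution} gives
\begin{equation}\label{lower}
h_\mu(\Ll,\nu_n)=H(\mu*\nu_n)-H(\nu_n)\geq\tfrac1nH(\mu^n)-o(1).
\end{equation}

Fix $\alpha$ with $p_\alpha>0$. We apply Lemma \ref{martingale} with
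\[
A=\B(H_\alpha)\ten\Ll,\qquad P=\id\ten P_\mu,\qquad\om=\mu_\alpha\ten\eps,\qquad\phi=\mu\circ E_\alpha .
\]
The domination hypothesis is (\ref{dom}). We have $A^P=\B(H_\alpha)\ten\Hm$ and $\om\circ C_n=\mu_\alpha\ten\nu_n$. Since $P_\mu$ is equivariant, $\phi\circ C_n=(\mu*\nu_n)\circ E_\alpha$. Therefore the upper limit of the $\alpha$-th term of $h_\mu(\Ll,\nu_n)$ is at most the $\alpha$-th term of $h_\mu(\Hm,\eps)$. These terms are dominated by those of the convergent series (\ref{H}), so
\[
\limsup_nh_\mu(\Ll,\nu_n)\leq h_\mu(\Hm,\eps).
\]
Together with (\ref{lower}) this completes the proof.
\end{proof}

To decide when equality holds we need two more results on relative entropy.

\begin{lem}\cite{A1,A2}\label{Araki}
Let $\psi,\phi$ be faithful states on a von Neumann algebra $A$ with $C^{-1}\phi\leq\psi\leq C\phi$. Then the derivative $\ell(\psi,\phi)=-i\frac d{dt}[D\psi:D\phi]_t\big|_{t=0}$ of the Connes cocycle is a self-adjoint element of $A$, and every state $\om$ satisfies
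\[
S(\om,\phi)=S(\om,\psi)+\om(\ell(\psi,\phi)).
\]
\end{lem}

The usual properties of Connes cocycles give $\ell(\psi_1,\psi_3)=\ell(\psi_1,\psi_2)+\ell(\psi_2,\psi_3)$. They also show that $\ell(\psi,\phi)$ is unchanged when both states are composed with the same faithful normal conditional expectation.

\begin{lem}\cite{Pe}, \cite{JP}\label{Petz}
Let $T:A_1\to A_2$ be a faithful normal ucp map, and let $\om,\phi$ be faithful states on $A_2$ with $S(\om\circ T,\phi\circ T)=S(\om,\phi)<\infty$. Let $T^\dagger:A_2\to A_1$ be the Petz dual of $T$, that is, the normal ucp map adjoint to $T$ for the KMS inner products of $\om\circ T$ and $\om$. Then $\phi\circ T\circ T^\dagger=\phi$.
\end{lem}

A \emph{cocycle} for $\theta$ is a family of self-adjoint elements $b_U\in\B(H_U)\ten N$, compatible with direct sums and unitary equivalence, such that
\begin{equation}\label{cocycle}
b_{U\ten V}=1\ten b_V+(\id\ten\theta_V)(b_U).
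\end{equation}
The cocycle constructed below is an infinitesimal form of the Radon--Nikodym derivative of an action (cf. \cite{BV}).

\begin{lem}\label{RN}
Let $\mu$ be generating and let $\nu$ be a stationary state on $N$.
\begin{enumerate}
\item The support $s$ of $\nu$ satisfies $\theta(s)=1\ten s$.
\item There is a positive family $\kappa=(\kappa_\alpha)$ such that, for all states $\om$ on $\B(H_\alpha)$,
\[
\om(\kappa_\alpha)=S(\om\ten\nu,\nu\circ E_\alpha)-S(\om,\delta_\alpha).
\]
Moreover, $\mu^n(\kappa)=n\,h_\mu(N,\nu)$ for all $n\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Any positive functional $\om$ on $\B(H_U)$ is dominated on $\Ll$ by a multiple of $\sum_n2^{-n}\mu^n$. Hence
\begin{equation}\label{Harnack}
\om*\nu\leq C_\om\,\nu .
\end{equation}
Taking $\om=\tr$ shows that $\theta_U(1-s)\leq1\ten(1-s)$, that is, $\theta_U(s)\geq1\ten s$, for all $U$. Using this for $\bar U$ gives $E_U(1\ten s)\geq s=E_U(\theta_U(s))$. Since $E_U$ is faithful, (1) follows.

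By (1), the action restricts to $sNs$, and all the relative entropies in (2) may be computed in $\B(H_\alpha)\ten sNs$. So we may assume that $\nu$ is faithful. By Lemma \ref{E}(2), the definition of $E_U$, and (\ref{Harnack}),
\[
\delta_U\ten\nu\leq d_U^2(\delta_U*\nu)\circ E_U\leq C\,\nu\circ E_U,\qquad\nu\circ E_U\leq\tr\ten(\tr_{\bar U}*\nu)\leq C\,\delta_U\ten\nu .
\]
We may therefore define $\sigma_U=\ell(\delta_U\ten\nu,\nu\circ E_U)$ and $\kappa_U=(\id\ten\nu)(\sigma_U)$. Lemma \ref{Araki} gives the formula for $\om(\kappa_\alpha)$. It follows that $\kappa\geq0$ and $\mu(\kappa)=h_\mu(N,\nu)$.

By Lemma \ref{E}(3), $\sigma$ is compatible with direct sums. On $\B(H_U\ten H_V)\ten N$ consider the states
\[
\psi_1=\delta_U\ten\delta_V\ten\nu,\qquad\psi_2=(\delta_U\ten\nu)\circ(\id\ten E_V),\qquad\psi_3=\nu\circ E_U\circ(\id\ten E_V).
\]
We have $\ell(\psi_1,\psi_3)=\sigma_{U\ten V}$ and $\ell(\psi_1,\psi_2)=1\ten\sigma_V$. Since $\id\ten\theta_VE_V$ is a faithful normal conditional expectation, $\ell(\psi_2,\psi_3)=(\id\ten\theta_V)(\sigma_U)$. Thus $\sigma$ is a cocycle. Apply $\id\ten\mu_\beta\ten\nu$ to (\ref{cocycle}) with $V=\beta$, and sum against the weights $p_\beta$. As $\mu*\nu=\nu$, we get
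\[
(\id\ten\mu)\Gam(\kappa)=\mu(\kappa)1+\kappa .
\]
Applying $\mu^n$ to this identity of positive families gives $\mu^{n+1}(\kappa)=\mu(\kappa)+\mu^n(\kappa)$.
\end{proof}

\begin{thm}\label{criterion}
Let $\mu$ be a generating state of finite entropy on a discrete quantum group, and let $\nu$ be a faithful stationary state for an action on $N$. The following are equivalent:
\begin{enumerate}
\item $h_\mu(N,\nu)=h(\mu)$;
\item there is an equivariant normal unital $*$-homomorphism $Q:\Hm\to N$ with $P_\nu\circ Q=\id$.
\end{enumerate}
\end{thm}

\begin{proof}
If (2) holds then $\nu\circ Q=\eps$, and (1) follows from (\ref{mono}) and Theorem \ref{formula}.

Assume (1). Let $\kappa$ and $\kappa'$ be the families of Lemma \ref{RN} for $(N,\nu)$ and $(\Hm,\eps)$. The map $P_\nu:N\to\Hm$ is equivariant and satisfies $\eps\circ P_\nu=\nu$. So it is faithful, and $\kappa\leq\kappa'$ by monotonicity. By Theorem \ref{formula} and Lemma \ref{RN}, $\mu^n(\kappa)=nh(\mu)=\mu^n(\kappa')$ for all $n\geq0$. Since $\mu$ is generating, $\kappa=\kappa'$.

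Evaluating at $\delta_\alpha$, we see that $T=\id\ten P_\nu$ preserves the finite relative entropy of the faithful states $\delta_\alpha\ten\eps$ and $\eps\circ E_\alpha$ on $\B(H_\alpha)\ten\Hm$. The Petz dual of $T$ for the product state $\delta_\alpha\ten\eps$ is $\id\ten Q$, where $Q$ is the Petz dual of $P_\nu$ for $\eps$. By Lemma \ref{Petz}, the state $\eps\circ E_\alpha$ is invariant under $\id\ten P_\nu Q$. But
\[
\eps(E_\alpha(a\ten x))=d_\alpha^{-1}\bar R^*(a\ten x_{\bar\alpha})\bar R,
\]
and as $a$ varies these numbers determine $x_{\bar\alpha}$. Hence $P_\nu Q=\id$.

For $x\in\Hm$, the Schwarz inequality for $Q$ and for $P_\nu$ gives, with products taken in $\Hm$,
\[
0\leq P_\nu\big(Q(x^*x)-Q(x)^*Q(x)\big)\leq x^*x-x^*x=0 .
\]
As $P_\nu$ is faithful, $Q$ is a $*$-homomorphism, and its range lies in the multiplicative domain of $P_\nu$. It follows that both $\theta_\alpha(Q(x))$ and $(\id\ten Q)\Gam_\alpha(x)$ lie in the multiplicative domain of $T$, and both are sent to $\Gam_\alpha(x)$. Their difference $y$ satisfies $T(y^*y)=0$, so $y=0$. Thus $Q$ is equivariant.
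\end{proof}

\begin{cor}\label{liouville}
Let $\mu$ be a generating state of finite entropy.
\begin{enumerate}
\item $\Hm=\C1$ if and only if $h(\mu)=0$.
\item An invariant von Neumann subalgebra $N\subseteq\Hm$ equals $\Hm$ if and only if $h_\mu(N,\eps)=h(\mu)$.
\item If $\nu$ is any stationary state with $h_\mu(N,\nu)=h(\mu)$, then $P_\nu(N)=\Hm$.
\end{enumerate}
\end{cor}

\begin{proof}
In (2) the Poisson transform is the inclusion, and (1) is the case $N=\C1$. For (3), pass to $sNs$ by Lemma \ref{RN}(1).
\end{proof}

\section{Growth and Poisson Integrals}

From now on $\G$ is finitely generated. That is, we fix a representation $U_0$ whose tensor powers contain every $\alpha\in I$, and let $|\alpha|$ be the least $n$ with $\alpha\subseteq U_0^{\ten n}$. A state has \emph{finite first moment} if $\sum_\alpha p_\alpha|\alpha|<\infty$. Since $\log d_\alpha\leq|\alpha|\log d_{U_0}$ and $\Gam(d)\leq d\ten d$, such a state has a finite exponent
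\[
\chi(\mu)=\lim_{n\to\infty}\tfrac1n\mu^n(\log d).
\]

Actions and cocycles on a unital $C^*$-algebra $B$ are defined through the maps $\theta_U$, and they extend to $B^{**}$. By (\ref{cocycle}), any cocycle satisfies $\|b_\alpha\|\leq|\alpha|\,\|b_{U_0}\|$. So if $\mu$ has finite first moment,
\[
J(\nu)=(\mu\ten\nu)(b)
\]
is a weak* continuous affine function of the state $\nu$ on $B$, and (\ref{cocycle}) gives
\begin{equation}\label{sum}
(\mu^n\ten\nu)(b)=\sum_{k<n}J(\mu^k*\nu).
\end{equation}

The next result plays the role of Kaimanovich's ray criterion \cite{Kai}. The averaging used to produce a stationary state is that of Furstenberg \cite{Fur} and Karlsson--Ledrappier \cite{KL}.

\begin{thm}\label{ray}
Let $b$ be a cocycle for an action of $\G$ on a unital $C^*$-algebra $B$. Suppose that there are a state $\nu_0$ on $B$ and numbers $m_\alpha\geq1$, with $\sum_\alpha m_\alpha e^{-t|\alpha|}<\infty$ for all $t>0$, such that
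\begin{equation}\label{shadow}
E_\alpha(e^{b_\alpha})\leq\frac{m_\alpha}{d_\alpha},\qquad(\id\ten\nu_0)(b_\alpha)\geq\log\frac{d_\alpha}{m_\alpha}\qquad(\alpha\in I).
\end{equation}
Let $\mu$ be a generating state with finite first moment. Then $H(\mu)<\infty$, and the maximum of $J$ over the stationary states on $B$ equals $\chi(\mu)$. Every maximizer $\nu$ satisfies $h_\mu(B^{**},\nu)=h(\mu)$ and $P_\nu(B^{**})=\Hm$.
\end{thm}

\begin{proof}
Let $p^{(n)}_\alpha$ be the weights of $\mu^n$, and put $r_n=\sum_\alpha p_\alpha^{(n)}\log(m_\alpha/p_\alpha^{(n)})$. The first moment is subadditive under convolution. So by Jensen's inequality, for every $t>0$,
\[
0\leq r_n\leq tn\sum_\alpha p_\alpha|\alpha|+\log\sum_\alpha m_\alpha e^{-t|\alpha|}.
\]
Hence $r_n=o(n)$. Also $H(\mu)\leq r_1+2\mu(\log d)<\infty$ by (\ref{H}).

Let $\nu$ be stationary, with family $\kappa$ as in Lemma \ref{RN}. The Gibbs inequality $S(\psi,\phi)\geq\psi(x)-\log\phi(e^x)$, applied to $x=b_\alpha$, and the first half of (\ref{shadow}) give
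\[
\om(\kappa_\alpha)\geq(\om\ten\nu)(b_\alpha)+\log\frac{d_\alpha}{m_\alpha}-S(\om,\delta_\alpha)
\]
for all states $\om$ on $\B(H_\alpha)$. Average this over the components of $\mu^n$. By Lemma \ref{RN}, (\ref{sum}) and (\ref{H}),
\[
n\,h_\mu(B^{**},\nu)\geq nJ(\nu)+H(\mu^n)-\mu^n(\log d)-r_n .
\]
Dividing by $n$ and using Theorem \ref{formula}, we obtain
\[
h(\mu)\geq h_\mu(B^{**},\nu)\geq h(\mu)+J(\nu)-\chi(\mu).
\]
Thus $J(\nu)\leq\chi(\mu)$. If equality holds then $\nu$ has maximal entropy, and Corollary \ref{liouville}(3) applies.

Finally, by (\ref{sum}) and the second half of (\ref{shadow}),
\[
J\Big(\frac1n\sum_{k<n}\mu^k*\nu_0\Big)=\frac1n(\mu^n\ten\nu_0)(b)\geq\frac{\mu^n(\log d)-r_n}n .
\]
Any weak* cluster point of these averages is stationary and satisfies $J\geq\chi(\mu)$.
\end{proof}

Our first example comes from the compact dual. Let $C(\hat\G)$ be its universal $C^*$-algebra, with Haar state $\nu_0$ and unitary co-representations $u^U\in\B(H_U)\ten C(\hat\G)$, so that $u^{U\ten V}=u^U_{13}u^V_{23}$. The adjoint action $\theta_U(x)=u^{U*}(1\ten x)u^U$ has the cocycle
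\begin{equation}\label{iwasawa}
b_U=-u^{U*}(L_U\ten1)u^U .
\end{equation}
We say that $\G$ has \emph{subexponential growth} if $\sum_\alpha n_\alpha e^{-t|\alpha|}<\infty$ for all $t>0$. This condition involves only the ordinary dimensions.

\begin{cor}\label{subexp}
Suppose that $\G$ has subexponential growth. Then Theorem \ref{ray} applies to the cocycle (\ref{iwasawa}) and any invariant unital $C^*$-subalgebra $B\subseteq C(\hat\G)$ containing its entries. For every generating state $\mu$ with finite first moment,
\[
h(\mu)=\chi(\mu)+\mu(L).
\]
If in addition $\G$ is of Kac type, then $\Hm=\C1$.
\end{cor}

\begin{proof}
Invariance of $\bar R$ gives $u^{\bar U}_{23}(\bar R\ten1)=u^{U*}_{13}(\bar R\ten1)$, so that $E_U(y)=(\delta_U\ten\id)(u^Uyu^{U*})$. Hence $E_\alpha(e^{b_\alpha})=\delta_\alpha(F_\alpha^{-1})=n_\alpha/d_\alpha$. By the orthogonality relations,
\[
(\id\ten\nu_0)(b_\alpha)=-d_\alpha^{-1}\tr(F_\alpha^{-1}L_\alpha)=\log d_\alpha-H(F_\alpha^{-1}/d_\alpha,\tr)\geq\log(d_\alpha/n_\alpha).
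\]
So (\ref{shadow}) holds with $m_\alpha=n_\alpha$. The von Neumann entropy of $\mu^n$ is at most $r_n=o(n)$, and $\mu^n(L)=n\mu(L)$. The formula for $h(\mu)$ now follows from (\ref{H}). In the Kac case $L=0$, and we may take $B=\C$.
\end{proof}

The second example is an analogue of the horofunction compactification, and its hypothesis involves only the fusion rules. Let $N_{\alpha\beta}^\gamma$ be the multiplicity of $\gamma$ in $\alpha\ten\beta$.

\begin{cor}\label{fusion}
Suppose that the numbers $m_\alpha=\sup_\gamma\sum_\beta N_{\alpha\beta}^\gamma$ satisfy $\sum_\alpha m_\alpha e^{-t|\alpha|}<\infty$ for all $t>0$. Then Theorem \ref{ray} applies to the cocycle $b=\Gam(\log d)-1\ten\log d$ and the unital $C^*$-subalgebra of $\Ll$ generated by its entries.
\end{cor}

\begin{proof}
Each $b_\alpha$ is bounded by $\log d_\alpha$, since $d_\gamma\leq d_\alpha d_\beta$ and $d_\beta\leq d_\alpha d_\gamma$ whenever $N_{\alpha\beta}^\gamma\neq0$. The cocycle identity is co-associativity, and it shows that the subalgebra is invariant. We have $(\id\ten\eps)(b_\alpha)=\log d_\alpha$, so we take $\nu_0=\eps$. For $x\in\B(H_\gamma)$, Lemma \ref{E} gives
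\[
\vphi(xE_\alpha(e^{b_\alpha}))=(\delta_\alpha\ten\vphi)\big(\Gam(xd)(1\ten d^{-1})\big)=d_\alpha^{-1}\sum_\beta N_{\alpha\beta}^\gamma\,\vphi(x).
\]
Thus $E_\alpha(e^{b_\alpha})\leq m_\alpha/d_\alpha$.
\end{proof}

The hypothesis holds whenever $\G$ has the fusion rules of a compact connected Lie group, since $m_\alpha$ is then at most the dimension of the corresponding classical representation. This covers the duals of the free orthogonal and quantum permutation groups, which in general grow exponentially. We do not claim that the Poisson transform is injective in this generality.

\section{Duals of $q$-Deformations}

Let $K$ be a simply connected compact semisimple Lie group, with maximal torus $T$, Weyl group $W$, simple roots $\alpha_i$, and half-sum of positive roots $\rho$. Let $0<q<1$, and let $\G$ be the dual of $K_q$. It has polynomial growth by the Weyl dimension formula. Its irreducible representations $V_\lm$ are indexed by the dominant weights. For $w\in W$ we fix a unit vector $v_{w\lm}\in V_\lm$ of weight $w\lm$. Let $\wt$ be the vector-valued family which acts as $\eta$ on vectors of weight $\eta$. Then
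\[
\Gam(\wt)=\wt\ten1+1\ten\wt,\qquad L=c\,(\rho,\wt),\qquad c=2\log(1/q).
\]
The \emph{drift} of a state $\mu$ with finite first moment is $\Lambda_\mu=\mu(\wt)$.

We recall the Soibelman representations. The algebra $C(SU_q(2))$ acts on $\ell^2(\mathbb Z_+)$ so that the fundamental co-representation, in the basis $(v_+,v_-)$, becomes
\[
\begin{pmatrix}a&-qg\\ g&a^*\end{pmatrix},\qquad ae_n=\sqrt{1-q^{2n}}\,e_{n-1},\qquad ge_n=q^ne_n .
\]
Restricting to the quantum $SU(2)$-subgroup of the $i$-th simple root, we get a representation $\pi_i$ of $C(K_q)$. For a reduced word $w=s_{i_1}\cdots s_{i_l}$, let $\pi_w$ be the tensor product of $\pi_{i_1},\dots,\pi_{i_l}$. It acts on $\K_w=\ell^2(\mathbb Z_+^l)$. The roots $\gamma_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ satisfy $w^{-1}\gamma_j<0$, and we give the basis vector $e_{\mathbf n}$ the degree $\deg e_{\mathbf n}=\sum_jn_j\gamma_j$.

Write $u=(\id\ten\pi_w)(u^U)$, and let $u_{\xi',\xi}\in\B(\K_w)$ be its entry in row $\xi'$ and column $\xi$. If $\xi$ and $\xi'$ have weights $\eta$ and $\eta'$, then
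\begin{equation}\label{degree}
u_{\xi',\xi}\ \text{ shifts the degree by }\ w\eta-\eta' .
\end{equation}
For $l=1$ this is read off from the matrix above and its tensor powers, and the general case follows by multiplying. We use two further facts \cite{So}, \cite{SD}, \cite[\S2]{NT2}.
\begin{itemize}
\item[(S1)] On the quantum flag manifold $C(T\backslash K_q)$, the representations $\pi_w$, $w\in W$, are irreducible and mutually inequivalent, and they exhaust the irreducible representations. Up to equivalence they do not depend on the reduced word.
\item[(S2)] The operator $u_{v_{w\lm},v_\lm}$ is diagonal, and its eigenvalue at $e_{\mathbf n}$ has modulus $q^{-(w\lm,\deg e_{\mathbf n})}$. For regular $\lm$ this is less than $1$ unless $\mathbf n=0$.
\end{itemize}
Fact (S1) is usually stated for $K_q/T$; the unitary antipode exchanges the two sides. We call $\B(\K_w)$, with the action $\theta(x)=u^*(1\ten x)u$, the \emph{quantum Schubert cell} of $w$.

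The first lemma is a rigidity property of the cells. Its proof imitates the contraction of a classical cell to its base point.

\begin{lem}\label{rigid}
The identity is the only equivariant normal ucp map on $\B(\K_w)$.
\end{lem}

\begin{proof}
Let $\mathsf N\geq0$ be the diagonal operator with eigenvalue $-(w\rho,\deg e_{\mathbf n})$ at $e_{\mathbf n}$. It has discrete spectrum, and its kernel is $\C e_0$. By (\ref{degree}), $u_{\xi',\xi}$ shifts $\mathsf N$ by $(w\rho,\eta')-(\rho,\eta)$. So, in an orthonormal weight basis of $V_\lm$, the entry $u_{v_{w\lm},v_\lm}$ preserves $\mathsf N$, the other entries of its column strictly lower $\mathsf N$, and the other entries of its row strictly raise $\mathsf N$. In particular,
\begin{equation}\label{vacuum}
u(v_\lm\ten e_0)\in\C\,v_{w\lm}\ten e_0 .
\end{equation}
Let $\om_0$ be the vector state of $e_0$, and $\om_\lm$ that of $v_\lm$. Then $\om_\lm*\om_0=\om_0$.

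We first claim that, for regular $\lm$, no other state $\psi$ satisfies $\om_\lm*\psi=\psi$. Let $f$ be bounded and strictly increasing, and let $t_\xi\geq0$ be the amount by which $u_{\xi,v_\lm}$ lowers $\mathsf N$. The operators $|u_{\xi,v_\lm}|^2$ commute with $\mathsf N$ and sum to $1$. Evaluating $\psi-\om_\lm*\psi$ at $f(\mathsf N)$ gives
\[
\sum_\xi\psi\Big(|u_{\xi,v_\lm}|^2\big(f(\mathsf N)-f(\mathsf N-t_\xi)\big)\Big)=0 .
\]
All terms are non-negative, and $f(\mathsf N)-f(\mathsf N-t_\xi)$ is injective for $\xi\neq v_{w\lm}$. Hence $\psi(|u_{v_{w\lm},v_\lm}|^2)=1$, and $\psi=\om_0$ by (S2).

Next, let $\K$ be the closed span of the vectors $u_{v_{w\lm},\xi}e_0$, over all dominant $\lm$ and all $\xi\in V_\lm$. We claim that $\K=\K_w$. The space $\K$ contains $e_0$ and is spanned by eigenvectors of $\mathsf N$. It is invariant under every $u_{v_{w\lm},\xi}$, because $v_{w\lm}\ten v_{w\lm'}$ is the extremal vector of $V_{\lm+\lm'}\subseteq V_\lm\ten V_{\lm'}$. Suppose that $\K^\perp\neq0$, and choose an eigenvector $e\in\K^\perp$ of $\mathsf N$ with least eigenvalue. For $\xi\neq v_\lm$, the operator $u_{v_{w\lm},\xi}^*$ preserves $\K^\perp$ and lowers $\mathsf N$, so it kills $e$. Unitarity of $u$ then gives $\|u_{v_{w\lm},v_\lm}^*e\|=\|e\|$. By (S2), $e\in\C e_0$, a contradiction.

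We deduce that $P_{\om_0}$ is injective. If $P_{\om_0}(x)=0$, then
\[
\la(1\ten x)u(\xi\ten e_0),u(v_\lm\ten e_0)\ra=0\qquad(\xi\in V_\lm).
\]
By (\ref{vacuum}) and the equality $\K=\K_w$, this says that $x^*e_0=0$. Since $P_{\om_0}$ is equivariant, the same conclusion holds for every entry of $\theta_U(x)$. Hence $(1\ten x^*)u(\xi\ten e_0)=0$ for all $U$ and all $\xi\in H_U$. As $\pi_w$ is irreducible, $x=0$.

Finally, let $\Psi$ be an equivariant normal ucp map. The state $\om_0\circ\Psi$ is fixed by convolution with $\om_\lm$, so it equals $\om_0$. Therefore $P_{\om_0}\circ\Psi=P_{\om_0}$, and $\Psi=\id$.
\end{proof}

\begin{lem}\label{character}
Let $\mu$ have finite first moment, and let $\nu$ be a stationary state on $\B(\K_w)$. Then the cocycle (\ref{iwasawa}) satisfies $J(\nu\circ\pi_w)=-c\,(\rho,w\Lambda_\mu)$.
\end{lem}

\begin{proof}
Put $L^w=c\,(\rho,w\,\wt)$, and let $z_t$ be the diagonal unitary with eigenvalue $\exp(itc(\rho,\deg e_{\mathbf n}))$ at $e_{\mathbf n}$. By (\ref{degree}), $(e^{itL}\ten z_t)u=u(e^{itL^w}\ten z_t)$. Therefore
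\[
\theta(z_t)=y_t(1\ten z_t),\qquad y_t=u^*(e^{-itL}\ten1)u\,(e^{itL^w}\ten1).
\]
Stationarity gives $(\mu\ten\nu)\big(t^{-1}(y_t-1)(1\ten z_t)\big)=0$. On the block $\alpha$, the element $t^{-1}(y_t-1)$ is bounded by a constant multiple of $|\alpha|$, and it converges in norm to $i(L^w\ten1-u^*(L\ten1)u)$ as $t\to0$. Also $z_t\to1$ strongly. By dominated convergence, $\mu(L^w)+J(\nu\circ\pi_w)=0$.
\end{proof}

\begin{thm}\label{schubert}
Let $\mu$ be a generating state with finite first moment on the dual of $K_q$, and let $w$ be the shortest element of $W$ such that $w\Lambda_\mu$ is antidominant. Then $\B(\K_w)$ has a unique stationary state $\nu$, and
\[
P_\nu:\B(\K_w)\longrightarrow\Hm
\]
is an equivariant $*$-isomorphism. The asymptotic entropy is given by (\ref{drift}). In particular, the Poisson boundary is trivial if and only if $\Lambda_\mu$ is antidominant.
\end{thm}

\begin{proof}
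The algebra $B=C(T\backslash K_q)$ is invariant under the adjoint action. It contains the entries of (\ref{iwasawa}), since $L$ commutes with $T$. By Corollary \ref{subexp}, there is a stationary state on $B$ with $J=\chi(\mu)$, and this is the maximal value of $J$.

By (S1), $B^{**}=\bigoplus_{v\in W}\B(\K_v)$, and the action preserves each summand. So the normalized non-zero components of a maximizer are again maximizers. We obtain $v\in W$ and a stationary state $\nu$ on $\B(\K_v)$ such that, by Lemma \ref{character},
\[
\chi(\mu)=-c\,(\rho,v\Lambda_\mu).
\]
For every $v'\in W$, the operator $L^{v'}_\alpha$ has the same spectrum as $L_\alpha$, so $-L^{v'}\leq\log d$. Applying $\mu^n$ gives $-c\,(\rho,v'\Lambda_\mu)\leq\chi(\mu)$. Thus $v\Lambda_\mu$ minimizes $(\rho,\cdot)$ on its $W$-orbit, which means that it is antidominant. Corollary \ref{subexp} now gives
\[
h(\mu)=c\,(\rho,\Lambda_\mu)-c\,(\rho,v\Lambda_\mu)=\frac c2\sum_{\beta>0}\big((\beta,\Lambda_\mu)+|(\beta,\Lambda_\mu)|\big),
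\]
which is (\ref{drift}).

By Lemma \ref{RN}(1), the support of $\nu$ commutes with every $u$. Since $\pi_v$ is irreducible, $\nu$ is faithful. Theorems \ref{ray} and \ref{criterion} give an equivariant normal $*$-homomorphism $Q:\Hm\to\B(\K_v)$ with $P_\nu Q=\id$. By Lemma \ref{rigid}, $QP_\nu=\id$. Hence $P_\nu$ is an isomorphism.

Any other stationary state $\nu'$ on $\B(\K_v)$ is also a maximizer, by Lemma \ref{character}. Lemma \ref{rigid} gives $P_\nu^{-1}P_{\nu'}=\id$, and so $\nu'=\eps\circ P_{\nu'}=\eps\circ P_\nu=\nu$.

It remains to show that $v=w$. The stabilizer of the antidominant vector $v\Lambda_\mu$ is generated by simple reflections, and $w$ is the shortest element in the coset of $v$. If $v\neq w$, there is therefore a simple reflection $s$ such that $sv$ is shorter than $v$ and $sv\Lambda_\mu=v\Lambda_\mu$. Choose a reduced word for $v$ beginning with $s$. Then $\K_v=\ell^2(\mathbb Z_+)\ten\K_{sv}$, and $1\ten\B(\K_{sv})$ is a proper invariant subalgebra, isomorphic to the quantum Schubert cell of $sv$. By Lemma \ref{character}, the restriction of $\nu$ to this cell is again a maximizer. By Theorem \ref{ray}, $P_\nu$ maps the subalgebra onto $\Hm$. This contradicts the injectivity of $P_\nu$.
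\end{proof}

\begin{remark}
For a generating $q$-trace the drift is regular and dominant, because $F$ favors the top of every root string. Then $w$ is the longest element, and Theorem \ref{schubert} recovers the identification of $\Hm$ with the quantum flag manifold \cite{I,INT,To}, under the assumption of a finite first moment.

Every other cell occurs as well. A faithful state on the sum of the fundamental representations is generating, and the drifts of such states fill a neighborhood of the origin.
\end{remark}

\begin{remark}
Let $K=SU(2)$, and let $\mu$ be given by an invertible density matrix $D$ on the fundamental representation. Then
\[
h(\mu)=2\log(1/q)\max\{D_{++}-D_{--},0\}.
\]
The Poisson boundary is trivial if $D_{++}\leq D_{--}$, and it is the von Neumann algebra of the standard Podle\'s sphere otherwise. The off-diagonal entries of $D$ affect neither the entropy nor the boundary action.
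\end{remark}

\end{document}
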